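\documentclass[reqno,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Fpbar}{\overline{\FF}_p}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\title{Exponential growth in the Shafarevich problem in positive characteristic}
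\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a curve of genus $g$ over a field of characteristic $p$ carries at most $\exp(Cg)$ separable Kodaira fibrations of a given fibre genus, up to twist. For infinitely many fibre genera this is sharp apart from the constant: for every large $g$ we find a curve of genus $g$ over $\FF_p$ with at least $\exp(cg)$ such fibrations, no two of which are twists of each other.
\end{abstract}

\maketitle

\section{Introduction}
Let $B$ be a curve of genus $g$ over a field $k$ and let $\gamma\geq 2$. Here and below, curves are smooth, projective and geometrically connected. A \emph{Kodaira fibration} of fibre genus $\gamma$ over $B$ is a smooth projective family $f\colon\cC\to B$ of curves of genus $\gamma$ whose moduli map $B\to M_\gamma$ is not constant. We call it \emph{separable} if its Kodaira--Spencer map is non-zero. Define the counting functions
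\[
S(B,\gamma)=\#\{\text{moduli maps }B\to M_\gamma\text{ of separable Kodaira fibrations over }B\}
\]
and
\[
S_k(g,\gamma)=\sup\{S(B,\gamma)\colon B\text{ a curve of genus }g\text{ over }k\}.
\]
Separability is automatic in characteristic $0$, and in characteristic $p$ it excludes the infinitely many Frobenius pull-backs of one fibration. Two fibrations have the same moduli map precisely when their generic fibres are twists of each other. Identifying twists is essential for the question to be interesting, because one fibration with an automorphism of prime order can be twisted by every \'etale cyclic cover of $B$ of that degree.

The finiteness of $S(B,\gamma)$ is the case of everywhere good reduction in Shafarevich's conjecture over function fields. It was proved in characteristic $0$ by Parshin~\cite{Parshin}, whose result Arakelov~\cite{Arakelov} extended to families with degenerate fibres, and in characteristic $p$ by Szpiro~\cite{Szpiro79,Szpiro81}. The quantitative form of the problem asks how fast $S_k(g,\gamma)$ grows with $g$. Our main result answers this in positive characteristic for infinitely many fibre genera.

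\begin{theorem}\label{Th: Main}
Let $p$ be a prime.
\begin{enumerate}
\item For every $\gamma\geq 2$ there exists $C=C(p,\gamma)$ such that
\[
S_k(g,\gamma)\leq \exp(Cg)
\]
for all $g\geq 1$ and all fields $k$ of characteristic $p$.
\item For infinitely many $\gamma$ there exist $c=c(p,\gamma)>0$ and $g_0=g_0(p,\gamma)$ such that
\[
S_k(g,\gamma)\geq \exp(cg)
\]
for all $g\geq g_0$ and all fields $k$ of characteristic $p$.
\end{enumerate}
\end{theorem}

For comparison, over the complex numbers Caporaso~\cite{Caporaso} showed that $S(B,\gamma)$ is bounded in terms of $g$ and $\gamma$, and Heier~\cite{Heier} gave an explicit bound, which grows much faster than exponentially in $g$. Over a fixed finite field, an exponential upper bound follows readily from Szpiro's height inequality, but with a constant that depends on the size of the field. Part (1) holds also for algebraically closed fields. The main point is part (2). We are not aware of a published lower bound for $S_k(g,\gamma)$ with $\gamma$ fixed, in any characteristic, that grows faster than a power of $g$.

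For the upper bound we view a Kodaira fibration as an isolated point of a space of morphisms. Given a projective variety $V\subset\PP^R$, let $\Mor_d(B,V)$ be the scheme of morphisms $B\to V$ of degree $d$. When $B=\PP^1$, Glas~\cite{Glas} uses B\'ezout's inequality to bound the degree of this space exponentially in $d$. The following result carries this technique over to curves of any genus, where the line bundle defining a morphism is allowed to move.

\begin{theorem}\label{Th: Components}
Let $k$ be algebraically closed, let $V\subset\PP^R$ be the zero set of a collection of forms of degree $\delta\geq1$, and let $B$ be a curve of genus $g$. Then for every $d\geq 1$ the scheme $\Mor_d(B,V)$ has at most
\[
(R+1)^g\,\delta^{(R+1)(d+g+1)+g}
\]
irreducible components.
\end{theorem}

For the lower bound we pull back a single curve over $\FF_p(t)$ along many maps $B\to\PP^1$. This curve comes from a variant of the construction of Kodaira~\cite{Kodaira} and Parshin~\cite{Parshin}. It has good reduction outside $0,1,\infty$, and it acquires good reduction at these three points after a tamely ramified extension. The maps we need are supplied by the next result.

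\begin{theorem}\label{Th: Maps}
Let $p$ be a prime and let $N\geq 1$ be coprime to $p$. There exists $c=c(p,N)>0$ such that for every sufficiently large $g$ some curve $B$ of genus $g$ over $\FF_p$ admits at least $\exp(cg)$ finite separable morphisms $B\to\PP^1$ whose ramification indices above $0$, $1$ and $\infty$ are all divisible by $N$.
\end{theorem}

The counting argument behind Theorem~\ref{Th: Maps} is that of Konyagin and Soundararajan~\cite{KS}, who improved on work of Erd\H{o}s, Stewart and Tijdeman~\cite{EST} concerning $S$-unit equations over $\mathbb{Q}$ with many solutions. We apply it in the tower of curves of Garcia and Stichtenoth~\cite{GS}. Asymptotically good towers were used in a similar spirit by Bloom, Sawin, Schildkraut and Zhelezov~\cite{BSSZ}, who obtained exponentially many solutions of linear equations in many variables in multiplicative groups.

The fibre genera produced by our construction are very large, and we do not know whether part (2) of Theorem~\ref{Th: Main} holds for all large $\gamma$. Moreover, the counting argument depends on the finiteness of residue fields and class groups, so that it gives no lower bound in characteristic $0$.

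\section{Counting components of morphism spaces}
In this section $k$ is algebraically closed. We need a version of B\'ezout's inequality that only involves numerical classes. It is standard, but we include the short proof.

\begin{lemma}\label{Le: Bezout}
Let $W$ be an irreducible projective variety of dimension $n$ with an ample divisor class $\xi$. Let $Z\subset W$ be the common zero set of a collection of sections of line bundles, each numerically equivalent to $\delta\xi$. Then $Z$ has at most $\delta^n(\xi^n)$ irreducible components.
\end{lemma}
\begin{proof}
Define the weight of an irreducible closed subset $Z'$ of dimension $i$ to be the positive integer $\delta^i(\xi^i\cdot Z')$, and the weight of a closed subset to be the sum of the weights of its components. If one of the given sections does not vanish identically on $Z'$, then its zero scheme on $Z'$ is empty or an effective Cartier divisor of class $\delta\xi$. In either case its support has weight at most that of $Z'$. Hence imposing one more equation never increases the weight. Finitely many equations suffice to define $Z$, and $W$ has weight $\delta^n(\xi^n)$.
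\end{proof}

Let $B$ be a curve of genus $g$ and put $e=d+2g$. Fix $b_0\in B(k)$, let $J=\Pic^e(B)$, and let $\cL$ be the Poincar\'e bundle on $B\times J$ that is trivial on $\{b_0\}\times J$. Its direct image $\cE$ on $J$ is a vector bundle of rank $d+g+1$. Let $W\to J$ be the bundle of lines in $\cE^{\oplus(R+1)}$, and let $\xi$ be the class of $\OO_W(1)$. A point of $W$ consists of a line bundle $L$ of degree $e$ and a non-zero tuple $(s_0,\dots,s_R)$ of sections of $L$, up to scaling. The dimension of $W$ is
\[
n=(R+1)(d+g+1)+g-1.
\]

\begin{lemma}\label{Le: Volume}
The class $\xi$ is ample and $(\xi^n)=(R+1)^g$.
\end{lemma}
\begin{proof}
The bundle of lines in $\cE$ is $\Sym^eB$. Evaluation at $b_0$ shows that its tautological bundle $\OO(1)$ corresponds to the divisor $b_0+\Sym^{e-1}B$. This divisor is ample, because its pull-back under the finite map $B^e\to\Sym^eB$ is. Thus $\cE^\vee$ is ample. Direct sums of ample bundles are ample~\cite[Proposition~2.2]{Hartshorne}, so $\xi$ is ample.

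The same description shows that the $i$th Segre class of $\cE$ is the class of the image of $\Sym^{g-i}B$ in $J$. By Poincar\'e's formula, this is numerically equivalent to $\Theta^i/i!$, where $\Theta$ is the theta divisor; compare~\cite[Examples~4.3.3 and~14.4.5]{Fulton}. The total Segre class of $\cE^{\oplus(R+1)}$ is therefore numerically equivalent to $\exp((R+1)\Theta)$. Taking the part of codimension $g$ gives $(\xi^n)=(R+1)^g(\Theta^g)/g!=(R+1)^g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th: Components}]
For $b\in B(k)$, let $\cL_b$ be the pull-back to $W$ of $\cL|_{\{b\}\times J}$. It is algebraically equivalent to the trivial bundle $\cL_{b_0}$. Evaluation at $b$ defines sections $s_0(b),\dots,s_R(b)$ of $\OO_W(1)\otimes\cL_b$. Choose distinct points $b_1,\dots,b_{2g}\in B(k)$, and let $Z\subset W$ be the reduced closed subset given by
\[
s_i(b_j)^\delta=0\quad(0\leq i\leq R,\ 1\leq j\leq 2g)
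\qquad\text{and}\qquad
\Phi(s_0(b),\dots,s_R(b))=0,
\]
where $b$ runs through $B(k)$ and $\Phi$ through the forms defining $V$. All of these equations have numerical class $\delta\xi$. By Lemmas~\ref{Le: Bezout} and~\ref{Le: Volume}, the set $Z$ has at most $\delta^n(R+1)^g$ irreducible components.

The first group of equations says that the $s_i$ are sections of the degree $d$ bundle $L(-b_1-\cdots-b_{2g})$, and the second says that $\Phi(s_0,\dots,s_R)=0$ for all $\Phi$. Let $Z^\circ\subset Z$ be the open subset on which the $s_i$ generate this bundle. They define a morphism $B\times Z^\circ\to V$ and hence a morphism $Z^\circ\to\Mor_d(B,V)$, which is surjective. Thus $\Mor_d(B,V)$ has no more irreducible components than $Z$.
\end{proof}

\section{Counting Kodaira fibrations}
To apply Theorem~\ref{Th: Components}, we need to know that separable Kodaira fibrations are rigid and have height $O(g)$. Both facts are due to Szpiro~\cite{Szpiro79,Szpiro81}, who proves them more generally for semistable families.

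\begin{theorem}[Szpiro]\label{Th: Szpiro}
Let $k$ be algebraically closed of characteristic $p$. Let $\cC\to B$ be a separable Kodaira fibration of fibre genus $\gamma$ over a curve of genus $g$, with relative canonical bundle $\omega$. Then
\[
(\omega^2)\leq 8\gamma(\gamma-1)(g-1)\qquad\text{and}\qquad H^1(\cC,\omega^{-1})=0.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Th: Main}(1)]
Extending the ground field does not decrease $S(B,\gamma)$, so we may assume that $k$ is algebraically closed. Fix $m\geq3$ coprime to $p$, and let $M$ be the fine moduli scheme of curves of genus $\gamma$ with a full level $m$ structure. It is smooth, and it is finite \'etale over the moduli stack of curves. Let $V$ be the normalisation of the coarse moduli space $\overline{M}_\gamma$ in $M$. Then $V$ is finite over $\overline{M}_\gamma$ and contains $M$ as an open subset.

Let $\lambda$ and $\Delta$ be the Hodge class and the boundary class. By~\cite[Corollary~5.18]{Mumford}, the class $12\lambda-\Delta$ is ample on $\overline{M}_\gamma$. We may therefore embed $V$ in some $\PP^R$ by means of a multiple $\nu(12\lambda-\Delta)$, and the image is the zero set of forms of some degree $\delta$. These choices can be made over $\Fpbar$, so that $\nu$, $R$ and $\delta$ depend only on $p$ and $\gamma$.

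Put $D=\#\GL_{2\gamma}(\ZZ/m\ZZ)$. Any separable Kodaira fibration over $B$ acquires a level structure on a connected \'etale cover $B'\to B$ of degree at most $D$, and $B'$ has genus at most $Dg$. The pulled back fibration $f'\colon\cC'\to B'$ is again separable. Let $\omega'$ be its relative canonical bundle and $\varphi\colon B'\to M\subset V$ its classifying map. Noether's formula and Theorem~\ref{Th: Szpiro} give
\[
\deg\varphi=\nu(\omega'^2)\leq 8\nu\gamma(\gamma-1)Dg.
\]
Since $f'_*\omega'^{-1}=0$, the tangent space of $\Mor(B',V)$ at $\varphi$ is
\[
H^0(B',\varphi^*T_M)=H^0(B',R^1f'_*\omega'^{-1})=H^1(\cC',\omega'^{-1}),
\]
which vanishes by Theorem~\ref{Th: Szpiro}. Hence $\varphi$ is an isolated point. Summing the estimate of Theorem~\ref{Th: Components} over the possible degrees, we find that there are at most $\exp(O_{p,\gamma}(g))$ possibilities for $\varphi$ once $B'$ is given.

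The fundamental group of $B$ is topologically generated by $2g$ elements~\cite[Expos\'e~X, Th\'eor\`eme~2.6]{SGA1}, so there are at most $D\cdot(D!)^{2g}$ possibilities for the cover $B'\to B$. As this cover and $\varphi$ determine the moduli map $B\to M_\gamma$, the result follows.
\end{proof}

\section{Curves with many highly ramified maps}
The aim of this section is to prove Theorem~\ref{Th: Maps}. Fix an even integer $\kappa\geq2$ that is so large that $r=p^{\kappa/2}$ satisfies
\begin{equation}\label{Eq: r}
r^{1/10}\geq\max\{4p,160\kappa\}.
\end{equation}

\begin{lemma}\label{Le: Tower}
Let $m\geq1$ and $G=r^m$. There is a curve $X$ over $\FF_p$ of genus at most $G$ that has at least $rG/(2\kappa)$ closed points of degree $\kappa$.
\end{lemma}
\begin{proof}
Consider the function field $\FF_{r^2}(x_1,\dots,x_m)$ defined by the equations
\[
x_{i+1}^r+x_{i+1}=\frac{x_i^r}{x_i^{r-1}+1}\qquad(1\leq i<m).
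\]
Garcia and Stichtenoth~\cite[Section~3]{GS} show that it has constant field $\FF_{r^2}$, genus at most $r^m$ and degree $r^{m-1}$ over $\FF_{r^2}(x_1)$. They also show that the place $x_1=\alpha$ splits completely in it whenever $\alpha\in\FF_{r^2}$ and $\alpha^r+\alpha\neq0$. The equations have coefficients in $\FF_p$, so the subfield $\FF_p(x_1,\dots,x_m)$ has degree $r^{m-1}$ over $\FF_p(x_1)$ and is the function field of a curve $X$ over $\FF_p$ of the same genus.

Fewer than $2r$ elements of $\FF_{r^2}$ lie in a proper subfield, and $r$ elements satisfy $\alpha^r+\alpha=0$. This leaves at least $r^2/2$ values of $\alpha$. Above each of them there are $r^{m-1}$ points of $X(\FF_{r^2})$, all of degree exactly $\kappa$ over $\FF_p$.
\end{proof}

For a finite set $T$ of closed points of $X$, let $\deg T$ be the sum of their degrees. The proof of the next result follows that of~\cite[Theorem~1]{KS}, with divisors in place of integers.

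\begin{proposition}\label{Prop: Units}
Let $X$ and $G$ be as in Lemma~\ref{Le: Tower}. There is a set $T$ of closed points of $X$ with the following properties.
\begin{enumerate}
\item We have $\deg T\leq rG$, and some closed point of degree $\kappa$ lies outside $T$.
\item There are at least $2^G$ finite separable morphisms $x\colon X\to\PP^1$ such that $x^{-1}(\{0,1,\infty\})\subset T$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose disjoint sets $T_1$ and $T_2$, each consisting of $n=\lfloor rG/(8\kappa)\rfloor$ closed points of degree $\kappa$. Let $\mathcal{A}$ be the set of sums of $10G$ distinct points of $T_1$, and $\mathcal{M}$ the set of sums of $4G$ distinct points of $T_2$. By~\eqref{Eq: r} we have $n\geq rG/(16\kappa)\geq 10Gr^{9/10}$. The inequality $\binom{n}{a}\geq(n/a)^a$ therefore gives
\[
\#\mathcal{A}\geq r^{9G}\qquad\text{and}\qquad\#\mathcal{M}\geq r^{3.6G}.
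\]
By Weil's theorem and~\eqref{Eq: r}, the class number $h$ of $X$ satisfies
\[
h\leq(1+\sqrt{p})^{2G}\leq(4p)^G\leq r^{0.1G}.
\]

Pick one element of $\mathcal{A}$ in each linear equivalence class that meets $\mathcal{A}$. For $A\in\mathcal{A}$ with representative $A_0$, choose a function $x_A$ with divisor $A-A_0$. Now fix $M\in\mathcal{M}$, and record for every $A$ its class together with the values of $x_A$ at the points of $M$. These values are non-zero, and the number of possible records is at most
\[
h\cdot(r^2)^{4G}\leq r^{8.1G}\leq\#\mathcal{A}/2.
\]
Hence at least half of the $A\in\mathcal{A}$ have the same record as some $A'\neq A$. For such a pair, $x=x_A/x_{A'}$ is the unique function that has divisor $A-A'$ and takes the value $1$ at every point of $M$. Letting $M$ vary, we obtain at least $r^{12.6G}/2$ triples $(M,A,A')$ in this way, each with an associated non-constant function $x$.

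The function $1-x$ vanishes on $M$ and its divisor of poles is at most $A'$. Consequently
\begin{equation}\label{Eq: U}
U=\dv(1-x)+A'-M
\end{equation}
is an effective divisor of degree $6\kappa G$. A complete linear system of this degree has dimension at most $6\kappa G$, and so contains at most $2p^{6\kappa G}=2r^{12G}$ divisors defined over $\FF_p$. There are thus at most $2r^{12.1G}$ possibilities for $U$, and one of them arises from at least $r^{G/2}/4$ triples. We fix such a $U$.

Distinct triples with this value of $U$ give distinct functions $x$. Indeed, $x$ determines $A'-M$ by~\eqref{Eq: U}. Since $T_1$ and $T_2$ are disjoint, it determines $A'$ and $M$, and then also $A=\dv(x)+A'$. Let $T$ be the union of $T_1$, $T_2$ and the support of $U$. For each of our functions, all zeros and poles of $x$ and of $1-x$ lie in $T$. Moreover $\deg T\leq 2n\kappa+6\kappa G\leq rG$, and $T$ contains at most $2n+6G<rG/(2\kappa)$ points of degree $\kappa$. This proves (1).

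Finally, write each $x$ as $x_0^{p^i}$, where $x_0$ is not a $p$th power. Then $x_0$ is separable, and $x_0^{-1}(\{0,1,\infty\})\subset T$ because $1-x=(1-x_0)^{p^i}$. Since $\deg x\leq10\kappa G$, each $x_0$ arises from at most $10\kappa G$ functions $x$. The number of functions $x_0$ is therefore at least $r^{G/2}/(40\kappa G)$, which exceeds $2^G$ by~\eqref{Eq: r}.
\end{proof}

As the set $T$ is the same for all these maps, a single cover of $X$ makes all of them highly ramified.

\begin{proof}[Proof of Theorem~\ref{Th: Maps}]
Let $g\geq20N\kappa r^2$, and let $G=r^m$ be the largest power of $r$ for which $20N\kappa rG\leq g$. Then $m\geq1$ and $G>g/(20N\kappa r^2)$. Take $X$ and $T$ as in Proposition~\ref{Prop: Units}, choose a closed point $P_0\notin T$ of degree $\kappa$, and put $D=4rG\cdot P_0$. We have $\deg D-2\deg T>2G$, so by the Riemann--Roch theorem the map
\[
H^0(X,\OO_X(D))\longrightarrow\bigoplus_{P\in T}\OO_{X,P}/\mathfrak{m}_P^2
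\]
is surjective. Hence there is a function $\psi$ of degree at most $4\kappa rG$ with a simple zero at every point of $T$.

Let $B_0\to X$ be the cover obtained by adjoining an $N$th root of $\psi$. It is tame and totally ramified above $T$, so that in particular $B_0$ is geometrically connected. It has at most $8\kappa rG$ geometric branch points, and the Hurwitz formula shows that the genus of $B_0$ is at most $NG+4N\kappa rG\leq g/4$.

Elkies, Howe, Kresch, Poonen, Wetherell and Zieve~\cite[Proposition~1.4]{EHKPWZ} show that a curve of genus $g'$ over a finite field has a separable double cover of any prescribed genus at least $4g'$, defined over the same field. Let $B\to B_0$ be such a cover of genus $g$. Composing $B\to X$ with the maps of Proposition~\ref{Prop: Units} yields at least $2^G$ distinct separable morphisms $B\to\PP^1$. If one of them sends a point of $B$ to $0$, $1$ or $\infty$, then this point lies above $T$, and so its ramification index is divisible by $N$. The theorem follows with $c=(\log2)/(20N\kappa r^2)$.
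\end{proof}

\section{Kodaira--Parshin covers over the projective line}
We now construct the curve that will be pulled back. Let $F=\FF_p(t)$, with separable closure $F^s$, and fix a prime $\ell\geq5$ different from $p$. Let $Y$ over $\FF_p$ and $Y_t$ over $F$ be the curves with affine equations
\[
Y\colon w^\ell=s(s-1)\qquad\text{and}\qquad Y_t\colon t(t-1)w^\ell=s(s-1).
\]
Both have genus $(\ell-1)/2\geq2$ and a single point $O$ with $s=\infty$, which is rational. In addition, $Y_t$ has the rational point $P$ given by $(s,w)=(t,1)$. If $\theta^\ell=t(t-1)$, then
\begin{equation}\label{Eq: Iso}
(s,w)\longmapsto(s,\theta w)
\end{equation}
is an isomorphism from $Y_t$ to $Y$ over $F(\theta)$ that preserves $O$.

Let $\Pi$ be the geometric fundamental group of $Y_t\setminus\{P\}$, based at $O$. By~\cite[Expos\'e~XIII, Corollaire~2.12]{SGA1}, its maximal pro-$\ell$ quotient is free on generators $a_i,b_i$ for $1\leq i\leq(\ell-1)/2$, and an inertia group at $P$ is generated by $\prod_i[a_i,b_i]$. Fix $n\geq3$, let $\Pi_n$ be the intersection of the kernels of all continuous homomorphisms from $\Pi$ to groups of order $\ell^n$, and put $Q=\Pi/\Pi_n$. Then $\Pi_n$ is characteristic and $Q$ is a finite $\ell$-group of order at least $\ell^n$. Inertia at $P$ has non-trivial image in $Q$. To see this, send $a_1$ and $b_1$ to non-commuting elements of a group of order $\ell^n$ and the remaining generators to the identity.

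The rational point $O$ identifies the arithmetic fundamental group of $Y_t\setminus\{P\}$ with $\Pi\rtimes\Gal(F^s/F)$. The open subgroup $\Pi_n\rtimes\Gal(F^s/F)$ defines a cover
\[
\pi\colon Z\longrightarrow Y_t
\]
over $F$. It is geometrically connected and has an $F$-point above $O$. Over $F^s$ it is Galois with group $Q$ and branched exactly at $P$. The ramification is tame, so $Z$ is smooth over $F$. By the Hurwitz formula, its genus $\gamma$ satisfies $2\gamma-2\geq(\ell-3)\#Q$. In particular $\gamma\geq2$, and $\gamma\to\infty$ as $n\to\infty$. We put $N=\ell\cdot\#Q$.

To control the reduction of $Z$, we use the following consequence of Grothendieck's specialisation theorem and Abhyankar's lemma~\cite[Expos\'e~XIII, Sections~2 and~5]{SGA1}.

\begin{theorem}[Grothendieck]\label{Th: Grothendieck}
Let $\cY$ be a smooth projective curve over $A=\Fpbar[[u]]$ with a section $\sigma$, and let $Q$ be a finite group of order prime to $p$. Every connected $Q$-Galois cover of the geometric generic fibre of $\cY$ that is \'etale outside $\sigma$ is the geometric generic fibre of a $Q$-Galois cover $\cZ\to\cY$ that is \'etale outside $\sigma$, with $\cZ$ smooth over $A$.
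\end{theorem}

For a curve $B$ over $\FF_p$ and a finite morphism $x\colon B\to\PP^1$, let $Z_x$ be the base change of $Z$ along the embedding $F\to\FF_p(B)$ that sends $t$ to $x$.

\begin{lemma}\label{Le: Reduction}
If all ramification indices of $x$ above $0$, $1$ and $\infty$ are divisible by $N$, then $Z_x$ extends to a smooth projective family over $B$.
\end{lemma}
\begin{proof}
Let $b\in B(\Fpbar)$, and let $E$ be the completion of $\Fpbar(B)$ at $b$. The formation of the minimal regular model commutes with passing to the valuation ring of $E$, so it suffices to show that $Z_x$ has good reduction over $E$. Put $z=x(b)$, and let $F_z\subset E$ be the completion of $\Fpbar(t)$ at $z$.

Let $E_1=F_z(\theta)$, with valuation ring $A$. By~\eqref{Eq: Iso}, the curve $\cY=Y\times\Spec A$ is a smooth model of $Y_t$ over $A$. The point $P$ extends to a section $\sigma$ that meets the special fibre in a point with $s=z$. Let $\cZ\to\cY$ be the cover that Theorem~\ref{Th: Grothendieck} attaches to $\pi$. Then $Z_{E_1}$ and $\cZ_{E_1}$ become isomorphic as covers over a separable closure of $E_1$. The geometric automorphism group of the cover $\cZ_{E_1}$ is $Q$, and all of its elements are defined over $E_1$. Hence $Z_{E_1}$ is the twist of $\cZ_{E_1}$ by a homomorphism
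\[
\chi\colon\Gal(E_1^s/E_1)\longrightarrow Q.
\]
It follows that $Z$ has good reduction over the fixed field $E_2$ of $\ker\chi$, and it remains to embed $E_2$ in $E$ over $F_z$.

First suppose that $z\notin\{0,1,\infty\}$. Then $t(t-1)$ is a unit, so that $E_1=F_z$. The section $O$ is disjoint from $\sigma$, and so $\cZ$ is \'etale above it. The fibre of $\cZ_{E_1}$ above $O$ therefore consists of $E_1$-points, which are permuted freely by $Q$. The Galois group acts on the corresponding fibre of $Z_{E_1}$ through $\chi$. As this fibre contains a rational point, $\chi$ is trivial and $E_2=F_z$.

Now suppose that $z\in\{0,1,\infty\}$, and let $u$ be the uniformiser $t$, $1-t$ or $1/t$, respectively. The degree of $E_2$ over $F_z$ divides $N$, which is prime to $p$. Since the residue field is algebraically closed, $E_2$ is contained in $F_z(u^{1/N})$. By hypothesis, the valuation of $u$ in $E$ is divisible by $N$. Thus $u$ is an $N$th power in $E$, which gives the required embedding.
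\end{proof}

\begin{lemma}\label{Le: KS}
The Kodaira--Spencer class of $Z$ over $F$ is non-zero. In particular, the moduli map $\mu\colon\Spec F\to M_\gamma$ of $Z$ is not constant.
\end{lemma}
\begin{proof}
We work over $F^s$, to which the derivation $d/dt$ extends uniquely. Suppose that the Kodaira--Spencer class vanishes. Then $d/dt$ lifts to a global derivation $\partial$ of $\OO_Z$. The lift is unique, because $Z$ has no non-zero vector fields. It therefore commutes with $Q$ and restricts to a global derivation of $\OO_{Y_t}$.

By~\eqref{Eq: Iso} we may identify $Y_t$ with $Y\times\Spec F^s$. Differentiation in the second factor is a lift of $d/dt$ to this curve, and it is the only one since $Y$ has genus at least $2$. Hence $\partial s=0$ and $\partial(s-t)=-1$. On the other hand, let $\mathfrak{m}$ be the maximal ideal of a point of $Z$ above $P$. As $\pi$ is ramified there, we have $s-t\in\mathfrak{m}^2$ and so $\partial(s-t)\in\mathfrak{m}$. This is a contradiction.

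If $\mu$ were constant, then $Z$ would be geometrically isomorphic to a curve defined over $\Fpbar$. The scheme of isomorphisms between two curves of genus at least $2$ is unramified, so such an isomorphism would exist over $F^s$. The Kodaira--Spencer class would then vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th: Main}(2)]
Let $Z$, $\gamma$ and $N$ be as above. For large $g$, Theorem~\ref{Th: Maps} provides a curve $B$ of genus $g$ over $\FF_p$ and at least $\exp(cg)$ separable morphisms $x\colon B\to\PP^1$ that satisfy the hypothesis of Lemma~\ref{Le: Reduction}. Each $Z_x$ thus extends to a smooth projective family over $B$. Since $x$ is separable, Lemma~\ref{Le: KS} shows that this family is a separable Kodaira fibration.

As $\mu$ is not constant, there is a rational function on $M_\gamma$, regular at the image of $\mu$, whose pull-back $j(t)\in\FF_p(t)$ is not constant. The moduli map of $Z_x$ determines $j(x)\in\FF_p(B)$, and at most $\deg j$ elements $x$ have the same value of $j(x)$. Therefore
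\[
S(B,\gamma)\geq\frac{\exp(cg)}{\deg j}\geq\exp(cg/2)
\]
for all sufficiently large $g$, because $j$ does not depend on $g$. Distinct moduli maps remain distinct over any field $k$ of characteristic $p$, so the same lower bound holds for $S_k(g,\gamma)$. Varying $n$ gives infinitely many values of $\gamma$, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arakelov} S. Ju. Arakelov. Families of algebraic curves with fixed degeneracies. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{35} (1971), 1269--1293.

\bibitem{BSSZ} T. F. Bloom, W. Sawin, C. Schildkraut and D. Zhelezov. The sum-product conjecture is false for real numbers. \emph{Preprint} (2026), arXiv:2605.28781.

\bibitem{Caporaso} L. Caporaso. On certain uniformity properties of curves over function fields. \emph{Compositio Math.} \textbf{130} (2002), 1--19.

\bibitem{EHKPWZ} N. D. Elkies, E. W. Howe, A. Kresch, B. Poonen, J. L. Wetherell and M. E. Zieve. Curves of every genus with many points, II: Asymptotically good families. \emph{Duke Math. J.} \textbf{122} (2004), 399--422.

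\bibitem{EST} P. Erd\H{o}s, C. L. Stewart and R. Tijdeman. Some diophantine equations with many solutions. \emph{Compositio Math.} \textbf{66} (1988), 37--56.

\bibitem{Fulton} W. Fulton. \emph{Intersection theory}. 2nd ed. Springer, 1998.

\bibitem{GS} A. Garcia and H. Stichtenoth. On the asymptotic behaviour of some towers of function fields over finite fields. \emph{J. Number Theory} \textbf{61} (1996), 248--273.

\bibitem{Glas} J. Glas. Linear growth and moduli spaces of rational curves. \emph{Preprint} (2025).

\bibitem{SGA1} A. Grothendieck. \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}. With two expos\'es by M. Raynaud. Lecture Notes in Math. \textbf{224}. Springer, 1971.

\bibitem{Hartshorne} R. Hartshorne. Ample vector bundles. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{29} (1966), 63--94.

\bibitem{Heier} G. Heier. Uniformly effective Shafarevich conjecture on families of hyperbolic curves over a curve with prescribed degeneracy locus. \emph{J. Math. Pures Appl.} \textbf{83} (2004), 845--867.

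\bibitem{Kodaira} K. Kodaira. A certain type of irregular algebraic surfaces. \emph{J. Analyse Math.} \textbf{19} (1967), 207--215.

\bibitem{KS} S. Konyagin and K. Soundararajan. Two $S$-unit equations with many solutions. \emph{J. Number Theory} \textbf{124} (2007), 193--199.

\bibitem{Mumford} D. Mumford. Stability of projective varieties. \emph{Enseign. Math.} \textbf{23} (1977), 39--110.

\bibitem{Parshin} A. N. Parshin. Algebraic curves over function fields. I. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{32} (1968), 1191--1219.

\bibitem{Szpiro79} L. Szpiro. Sur le th\'eor\`eme de rigidit\'e de Parsin et Arakelov. \emph{Ast\'erisque} \textbf{64} (1979), 169--202.

\bibitem{Szpiro81} L. Szpiro. Propri\'et\'es num\'eriques du faisceau dualisant relatif. \emph{Ast\'erisque} \textbf{86} (1981), 44--78.

\end{thebibliography}
\end{document}
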